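\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title{Monotone Partitions Suffice:\\ Information Design for Spatial Resource Allocation with Many Shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform observes demand shocks at many locations of a network and uses information to steer self-interested resources. With a single shock, monotone partitional mechanisms are optimal only under restrictions on the market or the prior. We prove that these restrictions are unnecessary once the uncertainty includes a citywide shock, as it does whenever the vector of market sizes has a density. On every network and for all strictly decreasing price functions, any public or private mechanism can then be replaced by a deterministic one that has convex cells, is monotone in every direction, and yields the same distribution of repositioning decisions, revenue and payoffs. The condition is sharp: on each nonzero space of shocks that omits the citywide direction, monotone partitions can be strictly suboptimal. The result follows from a purification theorem that applies to any mean-based design problem with a payoff-neutral direction. We also give an algorithm for near-optimal monotone partitions and a hardness result.

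\smallskip
\noindent\textbf{\textit{Keywords:}} Information design, spatial resource allocation, monotone partitions, multidimensional persuasion, purification.
\end{abstract}

\section{Introduction}

Ride-hailing, delivery and freight platforms rely on independent contractors who choose where to work. The platform sees demand across the city and the contractors do not, so what it tells them affects where supply ends up. In practice the message is simple. States of demand are grouped into categories, and the display becomes ``hotter'' as demand rises. It is natural to ask what the platform loses by keeping to such policies.

\citet{CW} formulate this question in a network model with congestion and repositioning costs. They study \emph{monotone partitional} mechanisms, which cut the range of the state into intervals and either pool or reveal each one. For a shock at a single location, they show that these mechanisms are optimal under conditions on the market sizes or the prior. Otherwise the platform may have to pool low and high demand while separating out the middle. For shocks at several locations they point to the exponential number of equilibrium regimes as an obstacle, and they optimize within a restricted class that first discloses a one-dimensional scenario. This leaves open the form of the optimal mechanism when demand is uncertain everywhere.

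The general theory suggests that the answer should be more complicated than for one shock. With a $d$-dimensional state, an optimal signal may need $d+1$ intermingled messages within one convex region \citep{KMSW}, and partitions into convex sets may earn only a fraction $1/(d+1)$ of the optimum \citep{CLTT}.

Our main result (Theorem~\ref{thm:main}) is that in spatial resource allocation the answer is simpler. If the vector of market sizes has a density, then \emph{monotone partitions lose nothing}. This holds for every network, all strictly decreasing price functions, and arbitrary correlation across locations. It needs no assumption on market sizes, initial balance or depletion. It covers private recommendations as well as public announcements. Since the whole distribution of repositioning decisions is preserved, it also covers objectives other than revenue. Our notion of monotonicity is stronger than convexity of the cells: for every direction, the messages can be ranked so that moving the state in that direction never lowers the message.

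The reason is that a shock which raises demand equally everywhere changes nobody's decision. The platform may therefore tilt the boundaries between messages along the citywide direction at no cost. That an irrelevant variable can replace a coin toss is classical. We prove that one such variable can also make all the cells convex and ordered, even when there is a continuum of messages (Theorem~\ref{thm:pure}).

Our second contribution is to show that the citywide direction is exactly what is needed. On a given space of shocks, monotone partitions are optimal in all markets if and only if the space contains this direction (Theorem~\ref{thm:iff}). When it does not, the loss is still bounded by what is at stake in any one shock (Proposition~\ref{prop:loss}).

Our last results concern computation. With linear prices, some optimal mechanism has finitely many polyhedral cells (Proposition~\ref{prop:finite}). A near-optimal monotone partition can be learned from samples in polynomial time when demand is driven by a bounded number of factors (Proposition~\ref{prop:alg}). Without such a bound, the optimal revenue on $n$ locations is NP-hard to approximate within a factor $n^{1-\epsilon}$ (Proposition~\ref{prop:hard}).

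\paragraph{Related literature:}
The model is that of \citet{CW}. \citet{YIF} study two locations and a binary state, and \citet{GHKK} and \citet{ZS} study public and private signals in routing games.

For a scalar state, \citet{DM} characterize the payoffs for which monotone partitions are optimal under every prior. \citet{KMS} and \citet{ABSY} show that in general two messages per interval suffice. In higher dimensions, \citet{MS} establish the existence of deterministic optimal signals. \citet{DK} give a condition on a differentiable payoff under which the optimal signal is unique and has convex cells. Their condition fails for payoffs that are affine along a direction, which are the ones we study. \citet{KMSW} and \citet{Wang} describe extreme distributions of posterior means, and \citet{CLTT} prove that the ratio $1/(d+1)$ is tight. We show that a single payoff-neutral direction raises this ratio to one.

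The closest geometric result is due to \citet{Whit}, who also reports concurrent work by Bourne et al. For finitely many messages with fixed probabilities, he shows that the extreme vectors of posterior means come from nested power diagrams. The special case of Theorem~\ref{thm:pure} with finitely many messages and a bounded prior with a density can also be deduced from his results. We are not aware of earlier work that uses a neutral direction to implement every outcome by a convex partition.

Our proof draws on three existing ideas. Removing randomization by means of an atomless variable goes back to \citet{DWW} and \citet{AKRRW}. The auxiliary linear program that we solve is a variant of the vector quantile regression of \citet{CCG}. We analyze it without dual variables, by the finite rerouting method of \citet{BGMS} and \citet{BJ}.

\section{Model and preliminaries}\label{sec:model}

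\subsection{Networks and agents}

The locations are $V=\{1,\dots,n\}$ with $n\ge2$. A mass $m_i\ge0$ of nonatomic agents starts at $i$, and $M=\sum_i m_i>0$. Moving from $i$ to $j$ costs $c_{ij}\ge0$, with $c_{ii}=0$. The set of strategy distributions and the induced supplies are
\[
\X=\Big\{x\in\R_+^{V\times V}:\ \sum_j x_{ij}=m_i\ \ \forall i\Big\},\qquad q_j(x)=\sum_i x_{ij}.
\]
The price at $j$ is $s_j-h_j(q_j)$. Here $s_j$ is the market size, and $h_j$ is continuous and strictly increasing on $[0,M]$. Prices are \emph{linear} if $h_j(q)=\beta_jq$ with $\beta_j>0$. The platform keeps a fraction $r\in(0,1)$ of all payments. The payoff from moving from $i$ to $j$ and the platform's revenue are
\[
u_{ij}(x,s)=(1-r)\big(s_j-h_j(q_j(x))\big)-c_{ij},\qquad
\rho(x,s)=r\sum_j q_j(x)\big(s_j-h_j(q_j(x))\big).
\]
We call $x$ an \emph{equilibrium at} $z\in\R^n$ if $x_{ij}>0$ implies $u_{ij}(x,z)\ge u_{ik}(x,z)$ for all $k$.

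The state is a random vector $S\in\R^n$ of market sizes, with prior $F$ and $\E\|S\|<\infty$. Only the platform observes it.

\subsection{Platform's design problem}

We identify a mechanism with the random strategy distribution $X\in\X$ that it induces, jointly distributed with $S$. Its revenue is $\E\rho(X,S)$. Consider the inequalities
\begin{equation}\label{eq:obey}
\E\big[g(X)\,X_{ij}\,\big(u_{ij}(X,S)-u_{ik}(X,S)\big)\big]\ge0,\qquad \forall i,j,k\in V.
\end{equation}
The mechanism is \emph{public} if \eqref{eq:obey} holds for every continuous $g\ge0$. Equivalently, $X$ is almost surely an equilibrium at $\E[S\mid X]$. Any public signal followed by equilibrium play gives such an $X$, and conversely $X$ can be implemented by announcing it. We write $\OPT$ for the best revenue of a public mechanism.

The mechanism is \emph{private} if \eqref{eq:obey} holds for $g\equiv1$. This is the usual obedience condition when a mass $X_{ij}$ of the agents at $i$ is privately advised to go to $j$.

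\begin{definition}[Monotone partition]\label{def:mono}
A Borel map $\sigma$ from $\R^n$ to a standard Borel space of messages is a \emph{monotone partition} if for every $v\in\R^n\setminus\{0\}$ there is a total order $\preceq_v$ on the messages such that
\[
\sigma(s)\preceq_v\sigma(s+tv),\qquad\forall s\in\R^n,\ t>0.
\]
A public mechanism is \emph{monotone partitional} if it is induced by announcing $\sigma(S)$ for such a $\sigma$. A private mechanism is monotone partitional if $X$ and $\sigma(S)$ are almost surely functions of each other for such a $\sigma$.
\end{definition}

Every cell $\sigma^{-1}(a)$ is convex. Indeed, if $\sigma(s)=\sigma(s+v)$ and $0<t<1$, then $\sigma(s)\preceq_v\sigma(s+tv)\preceq_v\sigma(s)$. On a line, the definition gives the partitions into intervals, and singleton cells correspond to full revelation.

\subsection{Potential function of the repositioning game}

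As \citet{CW} observe for linear prices, the game has a concave potential:
\[
\Phi(x\mid z)=(1-r)\sum_j\int_0^{q_j(x)}\big(z_j-h_j(w)\big)\,dw-\sum_{i,j}c_{ij}x_{ij}.
\]
Since $\partial\Phi/\partial x_{ij}=u_{ij}(x,z)$, the equilibria at $z$ are the maximizers of $\Phi(\cdot\mid z)$ over $\X$. The first term is strictly concave in $q$. Hence the equilibrium supply is unique, and it is continuous in $z$ by the maximum theorem. The equilibrium revenue $R(z)$ is therefore well defined and continuous, and a public signal $A$ earns $\E R(\E[S\mid A])$.

Let $\one=(1,\dots,1)$. Because the total mass of agents is fixed,
\begin{equation}\label{eq:shift}
u_{ij}(x,s+t\one)=u_{ij}(x,s)+(1-r)t,\qquad \rho(x,s+t\one)=\rho(x,s)+rMt.
\end{equation}
In particular, $R(z+t\one)=R(z)+rMt$.

\section{Multiple shocks with a citywide component}\label{sec:main}

Split the state into its citywide level and its spatial pattern:
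\[
T=\frac1n\sum_iS_i,\qquad Y=S-T\one .
\]

\begin{assumption}[Citywide shock]\label{as:city}
Almost surely, the conditional distribution of $T$ given $Y$ has no atoms.
\end{assumption}

The assumption holds if $S$ has a density on $\R^n$, for instance if the local shocks are independent and have densities. It holds if $S$ has a density on an affine subspace parallel to $\one$. It also holds for any prior after adding an independent atomless citywide shock, however small.

\subsection{Optimal partitional information mechanism}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{as:city}, for every public (resp.\ private) mechanism $X$ there is a monotone partitional public (resp.\ private) mechanism $X'$ such that:
\begin{enumerate}
\item[(i)] $X'$ has the same distribution as $X$;
\item[(ii)] $X'$ gives the same expected revenue as $X$, and the same expected payoff to the agents of each origin;
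\item[(iii)] $X'$ and the message $\sigma(S)$ are almost surely functions of each other. In particular, if $X$ takes $K$ values, then $K$ messages suffice.
\end{enumerate}
Among public mechanisms, and also among private ones, the maximum revenue is attained by a monotone partitional mechanism.
\end{theorem}

By (i) and (ii), the restriction to monotone partitions is equally harmless if the platform cares about driver welfare, distance driven or coverage. The next example shows the theorem at work in a single-shock market.

\begin{example}\label{ex:one}
Let $n=4$, $r=1/2$, $\beta=(1,1,\frac12,\frac14)$ and $m=(100,36,250,138)$. Let $c_{ij}=(d_i+d_j)/2$ for $i\ne j$, where $d=(0,4,5,\frac{11}2)$. The market sizes are $S_i=\beta_im_i$ for $i\ge2$ and $S_1=100+\theta$, with $\theta$ uniform on $[0,12]$. When the posterior mean is $\theta$, the price $p$ at node $1$ solves $\theta=p+\sum_{i\ge2}(p-d_i)_+/\beta_i$, and the price at node $i\ge2$ is $(p-d_i)_+$. This gives
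\[
2R=100p+40(p-4)_++260(p-5)_++160(p-\tfrac{11}2)_+=85\theta+60-15\dist(\theta,\{4,8\}).
\]
The optimal signals are thus those whose posterior means lie in $\{4,8\}$. One of them announces whether $\theta\in[1,7]$. No partition into intervals is optimal, since the means of $[0,t]$ and $[t,12]$ differ by $6$.

Now add to all four markets an independent shock $w$, uniform on $[-\eta,\eta]$. Cut the rectangle of pairs $(\theta,w)$ along its downward-sloping diagonal. The centroids of the two triangles have $\theta=4$ and $\theta=8$. This monotone partition is exactly optimal for every $\eta>0$.
\end{example}

Theorem~\ref{thm:main} is a consequence of the following statement, which does not involve the network.

\begin{theorem}[Monotone purification]\label{thm:pure}
Let $S$ be an integrable random vector in $\R^n$, let $e\in\R^n$, and let $\tau$ be a linear functional with $\tau(e)=1$. Put $T=\tau(S)$ and $Y=S-Te$, and suppose that the conditional distribution of $T$ given $Y$ is almost surely atomless. For every $[0,1]$-valued random variable $A$ on the same probability space, there are a Borel set $D$ with $\Pr(S\in D)=1$ and a Borel map $\alpha:D\to[0,1]$ such that:
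\begin{enumerate}
\item[(i)] $\E[g(\alpha(S))]=\E[g(A)]$ and $\E[g(\alpha(S))Y]=\E[g(A)Y]$ for all bounded Borel $g$;
\item[(ii)] the map $\sigma$ that reports $\alpha(s)$ for $s\in D$, and reveals $s$ for $s\notin D$, is a monotone partition;
\item[(iii)] $\alpha(s)\le\alpha(s+te)$ whenever $t>0$ and both points are in $D$.
\end{enumerate}
\end{theorem}

\noindent\emph{Proof sketch.}
Consider all signals that have the same distribution as $A$ and the same posterior means of $Y$. Choose one that maximizes the expected product of the message and $T$. For fixed $Y$, such a signal must increase with $T$. It is therefore deterministic, because $T$ is conditionally atomless. The average of two different maximizers would be a randomized maximizer, so the maximizer is unique.

Now suppose that the convex hulls of two cells meet. We can then exchange two finite bundles of states with the same mass and the same barycenter. This changes neither the constraints nor the objective, which contradicts uniqueness. A cycle of cells in some direction permits a similar exchange. Individual exchanges involve null sets of states, and a measure-theoretic dichotomy is used to aggregate them. The full proof is in Appendix~\ref{apx:pure}.

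\medskip
Every standard Borel message space embeds in $[0,1]$, so part (i) has the following immediate consequence.

\begin{corollary}\label{cor:general}
Suppose a designer's payoff is $\E f(\E[S\mid\text{signal}])$, where $S$ is integrable and has a density, and the Borel function $f$ satisfies $f(z+te)=f(z)+\gamma t$ for some $e\ne0$, some $\gamma$, and all $z,t$. Then the payoff of any signal is attained by a monotone partition that almost surely uses no more messages.
\end{corollary}

The proof of Theorem~\ref{thm:main} uses only \eqref{eq:shift} and the fact that payoffs are affine in the state. The same proof thus allows random slopes $\beta_j$ and random costs $c_{ij}$. It also applies to single-origin routing with random additive delays, where the neutral direction adds a constant to all edges leaving the origin.

For linear prices, the optimal partition has a finite description. Call $\{(i,j):x_{ij}>0\}$ the \emph{pattern} of $x$.

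\begin{proposition}\label{prop:finite}
Suppose that prices are linear and that $S$ has a density on an affine subspace parallel to $\one$. Then some optimal public mechanism is monotone partitional and almost surely uses a finite number $K$ of messages, which induce distinct patterns. Up to a null set, each of these $K$ cells is an intersection of at most $K-1$ half-spaces.
\end{proposition}

Such a mechanism can be displayed as a heat map. Give location $i$ the color determined by the rank of the message under $\preceq_v$, where $v$ is the $i$th unit vector. Then higher demand at $i$ never makes $i$ look colder. In general the color at $i$ also depends on demand elsewhere, so the cells need not be boxes.

\subsection{Necessity of the citywide direction}

\begin{theorem}\label{thm:iff}
Let $H\ne\{0\}$ be a linear subspace of $\R^n$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\one\in H$;
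\item[(b)] for all masses, costs and price functions, and every integrable prior with a density on a translate of $H$, some optimal public mechanism is monotone partitional.
\end{enumerate}
If $\one\notin H$, then (b) already fails for zero costs, piecewise linear prices and a uniform prior.
\end{theorem}

In particular, suppose that shocks with a joint density hit a nonempty set of locations and the other market sizes are known. Monotone partitions are then optimal in all markets exactly when that set is the whole network. This explains why the single-shock model requires additional conditions.

\section{Generalized results for multiple shocks}\label{sec:general}

\subsection{Partitional mechanisms without a citywide shock}

When no direction is exactly neutral, we can apply Theorem~\ref{thm:pure} to the direction that matters least.

\begin{proposition}\label{prop:loss}
Let $S$ have a density on a translate of a subspace $H$, let $e\in H$, and let $\tau$ be linear with $\tau(e)=1$. Suppose that $|R(z+te)-R(z)-\gamma t|\le L|t|$ for some $\gamma,L$ and all $z,t$. Then some monotone partitional public mechanism earns at least
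\[
\OPT-2L\,\E\big|\tau(S)-\E\tau(S)\big| .
\]
\end{proposition}

Taking $e$ to be the unit vector of a shocked location $i$ gives a loss of at most $2L\,\E|S_i-\E S_i|$, where $L$ measures sensitivity to that one shock. Alternatively, suppose that $R$ is $L$-Lipschitz, $\dim H=d$, and $v=\E\|S-\E S\|^2$. The direction of least variance in $H$ gives a loss of at most $2L\sqrt{v/d}$. For comparison, the Lipschitz bound on the value of information itself is $L\sqrt v$.

\subsection{Computing optimal information mechanisms}

We return to $e=\one$. Suppose that $Y$ lies in a compact convex set $\mathcal Y$ of diameter $B>0$, on which $R$ is $L$-Lipschitz with $L>0$. Suppose also that a known affine rescaling $\hat T$ of $T$ has $\E|\hat T|\le1$ and has conditional density at most $\kappa$ given $Y$, where $\kappa\ge1$. For linear prices, $R$ is Lipschitz on bounded sets and can be evaluated by convex quadratic programming.

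Fix $\epsilon\in(0,1]$ and points $z_1,\dots,z_K\in\mathcal Y$ such that every point of $\mathcal Y$ is within $\epsilon B$ of one of them. For $b=(b_1,\dots,b_K)$ with $\|b_k\|\le L$, define the scores
\begin{equation}\label{eq:score}
\ell_k^b(S)=R(z_k)+b_k\cdot(Y-z_k)+\epsilon LB\,\frac kK\,\hat T .
\end{equation}
Let $\sigma_b$ report the smallest index with the highest score.

\medskip
\noindent\textbf{Algorithm 1.} Set $N=\lceil2^{10}K^5\kappa^2\epsilon^{-6}\rceil$, $\eta=(L/B)\sqrt{K/N}$ and $b=0$. Repeat $N$ times:
\begin{enumerate}
\item Record $b$, draw an independent sample $S$, and let $k=\sigma_b(S)$.
\item Replace $b_k$ by the projection of $b_k-\eta(Y-z_k)$ onto the ball of radius $L$.
\end{enumerate}
Return $\sigma_{\bar b}$, where $\bar b$ is the average of the recorded vectors.

\begin{proposition}\label{prop:alg}
Given the values $R(z_k)$, Algorithm 1 uses $O(NKn)$ operations and returns a monotone partition. Its revenue, in expectation over the samples, is at least $\OPT-6\epsilon LB$.
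\end{proposition}

If $\mathcal Y$ is a $d$-dimensional ball, we can take $K\le(3/\epsilon)^d$. For fixed $d$, the running time is then polynomial in $n$, $\kappa$ and $1/\epsilon$.

If $\mathcal Y$ is the convex hull of $J$ given points, we can use all averages of $\lceil\epsilon^{-2}\rceil$ of them, so that $K\le J^{\lceil\epsilon^{-2}\rceil}$. This is Maurey's sampling argument; see \citet{Barman} and, for signaling, \citet{Cheng}. It covers the scenario model of \citet{CW} with bounded shocks and an added citywide shock of bounded density. The guarantee is against all public mechanisms, including those that conceal the scenario.

In general, the simple form of the optimum does not make it easy to find.

\begin{proposition}\label{prop:hard}
For every $\epsilon>0$, it is NP-hard to approximate $\OPT$ within a factor $n^{1-\epsilon}$. This holds even for linear prices and a prior that is a mixture of $n/2$ uniform distributions on cubes in $\R^n$.
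\end{proposition}

The reduction adapts the graph encoding used for public persuasion by \citet{DX}.

\appendix

\section{Proof of Theorem~\ref{thm:pure}}\label{apx:pure}

Let $F$ be the law of $S$ and let $\Omega=[0,1]\times\R^n$. We write points of $\Omega$ as $(a,s)$, call $a$ the \emph{label}, and decompose $s=y+te$ with $t=\tau(s)$. Let $\Pi$ be the set of probability measures $\pi$ on $\Omega$ that have $s$-marginal $F$ and satisfy
\begin{equation}\label{eq:Pi}
\int g(a)\,(1,y)\,d\pi=\E\big[g(A)\,(1,Y)\big]\qquad\text{for all continuous }g:[0,1]\to\R .
\end{equation}
Continuous functions determine finite signed measures on $[0,1]$, so \eqref{eq:Pi} extends to all bounded Borel $g$.

The set $\Pi$ is convex and tight, and it contains the law of $(A,S)$. Since $F$ is integrable, the integral of a continuous function with at most linear growth in $s$ is weakly continuous on the measures with $s$-marginal $F$. Hence $\Pi$ is weakly compact, and
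\[
J(\pi)=\int a\,t\,d\pi
\]
attains its maximum on a nonempty convex set $\Pi^*\subseteq\Pi$.

For $N\ge2$, an \emph{$N$-exchange} is a list $(a_j,a_j',s_j,w_j)_{j=1}^N$ with labels $a_j\ne a_j'$, states $s_j=y_j+t_je$, and weights $w_j>0$ that sum to one. It moves weight $w_j$ of state $s_j$ from label $a_j$ to label $a_j'$. Its \emph{base} is $((a_j,s_j))_j\in\Omega^N$, and its \emph{gain} is $\sum_jw_j(a_j'-a_j)t_j$. It is \emph{balanced} if
\[
\sum_jw_j\big(g(a_j')-g(a_j)\big)(1,y_j)=0\qquad\text{for all continuous }g .
\]
Balance is a closed condition, so the balanced $N$-exchanges form a $\sigma$-compact set. When we construct exchanges below, we omit the normalization of the weights.

We use the following consequence of Kellerer's duality theorem.

\begin{lemma}[\citealp{BGMS}, Proposition 2.1]\label{lem:kel}
Let $\pi$ be a Borel probability measure on a Polish space $\Omega$, and let $C\subseteq\Omega^N$ be Borel, with $N\ge2$. Either some $\pi$-null set contains at least one coordinate of every point of $C$, or there is a probability measure $\nu$ on $\Omega^N$ with all marginals equal to $\pi$ and $\nu(C)>0$.
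\end{lemma}

\begin{lemma}\label{lem:exch}
Let $\pi\in\Pi$, and let $\mathcal E$ be a $\sigma$-compact set of balanced $N$-exchanges. At least one of the following holds.
\begin{enumerate}
\item[(a)] Some $\pi$-null set contains at least one base point of every exchange in $\mathcal E$.
\item[(b)] There are a nonzero finite measure $\lambda$ on $\mathcal E$ and a measure $\pi'\in\Pi$ such that
\[
J(\pi')=J(\pi)+\int\mathrm{gain}\;d\lambda,\qquad \pi'\ge\pi^+:=\int\sum_jw_j\,\delta_{(a_j',s_j)}\,d\lambda .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The set $C$ of bases of exchanges in $\mathcal E$ is $\sigma$-compact, hence Borel. If (a) fails, take $\nu$ from Lemma~\ref{lem:kel}. By the Jankov--von Neumann theorem \citep[Theorem 18.1]{Kechris}, a universally measurable map assigns to each point of $C$ an exchange in $\mathcal E$ with that base. Let $\lambda$ be the image of $\nu|_C/N$ under this map, and put
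\[
\pi^-=\int\sum_jw_j\,\delta_{(a_j,s_j)}\,d\lambda .
\]
Since $w_j\le1$ and every marginal of $\nu$ is $\pi$, we have $\pi^-\le\pi$. The measures $\pi^+$ and $\pi^-$ have the same $s$-marginal, which is at most $F$. Thus $\pi'=\pi-\pi^-+\pi^+$ is a probability measure with $s$-marginal $F$, and $\pi'\ge\pi^+$. All the relevant integrals converge absolutely. Balance gives \eqref{eq:Pi} for $\pi'$, and the definition of the gain gives the formula for $J(\pi')$.
\end{proof}

\noindent\emph{Step 1: every maximizer is deterministic.}
Let $\pi\in\Pi^*$. For each $N$, apply Lemma~\ref{lem:exch} to the balanced $N$-exchanges with positive gain. Optimality excludes (b). After removing countably many null sets, inner regularity gives a $\sigma$-compact set $\Gamma$ with $\pi(\Gamma)=1$ that contains the base of no balanced exchange with positive gain.

Suppose that $(a,y+te)$ and $(a',y+t'e)$ belong to $\Gamma$, with $t>t'$ and $a<a'$. Swapping their labels is balanced and has gain $\frac12(a'-a)(t-t')>0$, which is impossible. So, for fixed $y$, every label in $\Gamma$ at height $t'$ is at most every label at any greater height $t$. Distinct heights that each carry two labels therefore give disjoint open intervals of labels, and there are only countably many such heights.

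The set of states with two labels in $\Gamma$ is the projection of the $\sigma$-compact set
\[
\{(a,a',s):\ a<a',\ (a,s)\in\Gamma,\ (a',s)\in\Gamma\},
\]
so it is Borel. It meets each line parallel to $e$ in a countable set. Since $T$ is atomless given $Y$, it is $F$-null. Remove these states, and pass again to a $\sigma$-compact subset of full measure. Now every state has at most one label in $\Gamma$.

\medskip
\noindent\emph{Step 2: the maximizer is unique.}
If $\pi,\pi'\in\Pi^*$, then their average is in $\Pi^*$. By Step 1, the average is concentrated on the graph of a Borel function of $s$. Both $\pi$ and $\pi'$ are concentrated on this graph and have $s$-marginal $F$, so $\pi=\pi'$. From now on, $\pi$ is the maximizer and $\Gamma$ is the set from Step 1.

\medskip
\noindent\emph{Step 3: exchanges with zero gain are also excluded.}
Apply Lemma~\ref{lem:exch} to the balanced $N$-exchanges that have nonnegative gain and base in $\Gamma^N$. If (b) held, then $\pi'\in\Pi^*$, and so $\pi'=\pi$. But $\pi^+$ is nonzero and is concentrated on pairs $(a_j',s_j)$ with $(a_j,s_j)\in\Gamma$ and $a_j'\ne a_j$. These pairs lie outside $\Gamma$, which contradicts $\pi^+\le\pi$. Hence (a) holds for every $N$. We may shrink $\Gamma$, keeping it $\sigma$-compact and of full measure, so that
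\begin{equation}\label{eq:star}
\text{no balanced exchange with nonnegative gain has all its base points in }\Gamma .
\end{equation}

\medskip
\noindent\emph{Step 4: the convex hulls are disjoint and ordered.}
Define
\[
D_a=\conv\{s:(a,s)\in\Gamma\},\qquad \hat\Gamma=\{(a,s):s\in D_a\}.
\]
Property \eqref{eq:star} also holds for $\hat\Gamma$. To see this, write each base point $(a,s)\in\hat\Gamma$ as a finite convex combination of points $(a,s^l)\in\Gamma$, and split its weight accordingly. Balance and gain are affine in each state, so neither changes. We draw three conclusions.

First, the sets $D_a$ are pairwise disjoint. If $s\in D_a\cap D_{a'}$ with $a\ne a'$, move $s$ from $a$ to $a'$ and also from $a'$ to $a$, with equal weights. This exchange is balanced and has zero gain.

Second, if $s\in D_a$ and $s+te\in D_{a'}$ with $t>0$, then $a\le a'$. Otherwise, swapping the two labels is balanced and has positive gain.

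Third, there are no cycles in any direction $v\ne0$. Suppose that $a_1,\dots,a_k,a_{k+1}=a_1$ are labels with $a_{l+1}\ne a_l$, and that
\[
s_l\in D_{a_l},\qquad s_l+\theta_lv\in D_{a_{l+1}},\qquad\theta_l>0,\qquad l=1,\dots,k .
\]
For each $l$, move $s_l$ from $a_l$ to $a_{l+1}$ and move $s_l+\theta_lv$ from $a_{l+1}$ to $a_l$, both with weight $1/\theta_l$. Let $g$ be any function and let $\phi$ be affine with linear part $\phi_0$. The integral of $g(a)\phi(s)$ changes by
\[
\sum_l\frac{g(a_l)-g(a_{l+1})}{\theta_l}\big(\phi(s_l+\theta_lv)-\phi(s_l)\big)
=\phi_0(v)\sum_l\big(g(a_l)-g(a_{l+1})\big)=0 .
\]
So this exchange is balanced and has zero gain, which is a contradiction.

\medskip
\noindent\emph{Step 5: conclusion.}
Let $D=\bigcup_aD_a$, and set $\alpha=a$ on $D_a$. By Carath\'eodory's theorem, $\hat\Gamma$ is a continuous image of a $\sigma$-compact set. Thus $D$ is $\sigma$-compact, and so is $\alpha^{-1}(C)$ for every closed $C$. In particular, $\alpha$ is Borel. Since $\pi(\hat\Gamma)=1$, we have $F(D)=1$, and $\pi$ is the law of $(\alpha(S),S)$. Now \eqref{eq:Pi} gives (i), and the second conclusion of Step 4 gives (iii).

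For (ii), take the message space to be the disjoint union of $[0,1]$ and $\R^n$. All cells of $\sigma$ are convex. Fix $v\ne0$. Write $\mu\to\mu'$ if $\mu\ne\mu'$ and $\mu=\sigma(s)$, $\mu'=\sigma(s+\theta v)$ for some $s$ and some $\theta>0$. Suppose that this relation has a cycle, and take a shortest one. By Step 4, it must pass through a revealed state $s\notin D$. The preceding and following messages are $\sigma(s-\theta v)$ and $\sigma(s+\theta'v)$ for some $\theta,\theta'>0$. They are distinct, since otherwise their convex cell would contain $s$. So the first is related directly to the second, and the cycle can be shortened. This contradiction shows that $\to$ is acyclic. Its transitive closure is a strict partial order, which extends to a total order $\preceq_v$ by Szpilrajn's theorem. \hfill$\square$

\section{Proofs of the other statements in Section~\ref{sec:main}}

\noindent\emph{Proof of Theorem~\ref{thm:main}.}
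Fix a Borel isomorphism $\iota$ from $\X$ onto a Borel subset of $[0,1]$. Apply Theorem~\ref{thm:pure} with $e=\one$ and $A=\iota(X)$. Then $\alpha(S)\in\iota(\X)$ almost surely, so we may set $X'=\iota^{-1}(\alpha(S))$. This gives (i) and (iii). Moreover,
\begin{equation}\label{eq:same}
\E\psi(X',Y)=\E\psi(X,Y)
\end{equation}
whenever $\psi(x,y)$ is affine in $y$ with coefficients that are bounded Borel functions of $x$.

By \eqref{eq:shift}, $u_{ij}(x,S)-u_{ik}(x,S)=u_{ij}(x,Y)-u_{ik}(x,Y)$. Hence \eqref{eq:same} shows that the left side of \eqref{eq:obey} is the same for $X'$ and $X$, for every $g$. So $X'$ is public if $X$ is, and private if $X$ is. In the public case, announcing $\sigma(S)$ is equivalent to announcing $X'$. Next,
\[
\rho(x,S)=\rho(x,Y)+rMT,\qquad \sum_jx_{ij}u_{ij}(x,S)=\sum_jx_{ij}u_{ij}(x,Y)+(1-r)m_iT .
\]
Together with \eqref{eq:same}, these identities give (ii).

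Finally, $\X$ is compact and $F$ is integrable. As in Appendix~\ref{apx:pure}, the joint laws of $(X,S)$ that satisfy either version of \eqref{eq:obey} form a weakly compact set on which revenue is continuous. This set is nonempty, because it contains the no-information outcome. So an optimal mechanism exists, with or without Assumption~\ref{as:city}, and the first part applies to it. \hfill$\square$

\medskip
\noindent\emph{Proof of Proposition~\ref{prop:finite}.}
Let $X$ be an optimal public mechanism, and let $Z=\E[S\mid X]$. For each pattern $E$ of positive probability, let $(x^E,z^E)$ be the conditional mean of $(X,Z)$ given that $X$ has pattern $E$. Then $x^E$ has pattern $E$. With linear prices, each $u_{ij}$ is jointly affine in $(x,z)$. The inequalities $u_{ij}\ge u_{ik}$ for $(i,j)\in E$ therefore survive averaging, and $x^E$ is an equilibrium at $z^E$.

For each $i$ with $m_i>0$, fix $j(i)$ with $(i,j(i))\in E$. If $x$ is an equilibrium at $z$ with pattern $E$, then
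\[
\frac{1-r}{r}\,\rho(x,z)=\sum_{i,j}x_{ij}\big(u_{ij}(x,z)+c_{ij}\big)
=\sum_{i:\,m_i>0}m_i\,u_{ij(i)}(x,z)+\sum_{i,j}c_{ij}x_{ij}.
\]
The right side is affine in $(x,z)$. So announcing only the pattern $E$, and playing $x^E$, is also optimal. Apply Theorem~\ref{thm:main} to this mechanism.

We obtain $K$ disjoint convex cells of total probability one. Separate each pair of them by a hyperplane within the affine subspace that carries the density. Each cell is then contained in an intersection of $K-1$ half-spaces. Any two of these intersections meet only within a hyperplane, which is null. So each of them agrees with its cell up to a null set. \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:iff}.}
If $\one\in H$, then Assumption~\ref{as:city} holds and Theorem~\ref{thm:main} gives (b).

Suppose $\one\notin H$. Write $\bar z=\frac1n\sum_iz_i$ and $Pz=z-\bar z\one$. Then $P$ is injective on $H$. Choose $a\in H\setminus\{0\}$ and put $y=Pa\ne0$. The set
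\[
W=\{z\in H:\ (Pz)_i\in\{y_i,-y_i\}\ \ \forall i\}
\]
is finite, and it meets the line through $a$ only in $\pm a$. Let $S=\Lambda a+U$, where $\Lambda$ is uniform on $[-3,3]$, and $U$ is independent and uniform on a centered cube in a complement of $a$ in $H$. (If $\dim H=1$, take $U=0$.) Choose the cube so small that the support $Q$ of $S$ meets $W$ only in $\pm a$. Adding a large multiple of $\one$ to $S$ would make all prices positive without affecting the argument.

Let all costs be zero and all masses equal to $m$. Let $h_i$ be the inverse of the increasing piecewise linear bijection
\[
\varphi_i(w)=m+w-\tfrac12\dist(w,\{y_i,-y_i\}).
\]
Let $p(z)$ solve $\sum_i\varphi_i(z_i-p)=nm$; it does not depend on $m$. For $m$ large, the supplies $q_i=\varphi_i(z_i-p(z))$ are positive for all $z\in Q$. They make every price equal to $p(z)$, so they are the equilibrium supplies, and $R(z)=rMp(z)$. Now
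\[
\sum_i\varphi_i(z_i-\bar z)=nm-\tfrac12\sum_i\dist\big((Pz)_i,\{y_i,-y_i\}\big)\le nm .
\]
It follows that $R(z)\le rM\bar z$ on $Q$, with equality exactly at $\pm a$. Thus every public signal earns at most $0$, with equality if and only if its posterior means lie in $\{a,-a\}$. Sending one message with probability $(\Lambda+3)/6$, and another otherwise, gives the posterior means $a$ and $-a$. So $\OPT=0$.

Suppose that a partition into convex cells is optimal. The barycenter of a probability measure concentrated on a convex subset of $\R^n$ lies in that subset. So almost every cell contains $a$ or $-a$ as its barycenter. Since $\E S=0$, there are two such cells, each of probability $\frac12$. They are separated by a hyperplane in $H$, which must pass through $0$ by the symmetry of $Q$. Up to a null set, the cell of $a$ is therefore $\{\phi>0\}$ for a nonzero linear functional $\phi$ on $H$. By symmetry and Jensen's inequality,
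\[
\phi(a)=\E[\phi(S)\mid\phi(S)>0]=\E|\phi(S)|\ge\E|\Lambda|\,|\phi(a)|=\tfrac32|\phi(a)| .
\]
This forces $\E|\phi(S)|=0$, which is impossible. \hfill$\square$

\section{Proofs of statements in Section~\ref{sec:general}}

\noindent\emph{Proof of Proposition~\ref{prop:loss}.}
Let $X$ be an optimal public mechanism. Apply Theorem~\ref{thm:pure} to $A=\iota(X)$ with the given $e$ and $\tau$; the density assumption makes $T=\tau(S)$ conditionally atomless. Put $Z=\E[S\mid A]$ and $Z'=\E[S\mid\alpha(S)]$. By part (i), $Z-\tau(Z)e$ and $Z'-\tau(Z')e$ have the same distribution. Define
\[
f(z)=R\big(z-(\tau(z)-\E T)e\big)+\gamma\big(\tau(z)-\E T\big).
\]
Then $\E f(Z)=\E f(Z')$ and $|R(z)-f(z)|\le L|\tau(z)-\E T|$. By Jensen's inequality, both $\E|\tau(Z)-\E T|$ and $\E|\tau(Z')-\E T|$ are at most $\E|T-\E T|$. Hence $\E R(Z')\ge\E R(Z)-2L\,\E|T-\E T|$. \hfill$\square$

\medskip
\noindent\emph{Proof of Proposition~\ref{prop:alg}.}
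Suppose $\sigma_b(s)=k$ and $\sigma_b(s+tv)=l\ne k$ with $t>0$. Then $\ell_k^b(s)\ge\ell_l^b(s)$ and $\ell_l^b(s+tv)\ge\ell_k^b(s+tv)$. By the tie-breaking rule, one of these inequalities is strict. So $\ell_l^b$ has a larger slope than $\ell_k^b$ in direction $v$. Ordering the messages by this slope shows that $\sigma_b$ is a monotone partition.

Rescale so that $L=B=1$. Subtract the constant $rM\,\E T$ from all revenues, so that a signal earns $\E R(\E[Y\mid\text{signal}])$. Let
\[
\Psi(b)=\E\max_k\ell_k^b(S),
\]
and let $\Psi^*$ be the minimum of this convex function over the feasible $b$.

\emph{The function $\Psi$ bounds the optimum.} For an optimal $X$, choose $k=k(X)$ with $\|\E[Y\mid X]-z_k\|\le\epsilon$. Replacing $\E[Y\mid X]$ by $z_k$ inside $R$ costs at most $\epsilon$, and each of the other two terms in \eqref{eq:score} has expectation at least $-\epsilon$. Hence, for every $b$,
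\begin{equation}\label{eq:a1}
\Psi(b)\ge\E\,\ell^b_{k(X)}(S)\ge\OPT-3\epsilon .
\end{equation}

\emph{The revenue of $\sigma_b$ is close to $\Psi(b)$.} Define
\[
p_k=\Pr(\sigma_b=k),\qquad g_k=\E\big[(Y-z_k)\,1_{\{\sigma_b=k\}}\big],\qquad G(b)=\sum_k\big(b_k\cdot g_k+\|g_k\|\big).
\]
The revenue of $\sigma_b$ is
\begin{equation}\label{eq:a2}
\sum_{k:\,p_k>0}p_kR(z_k+g_k/p_k)\ \ge\ \sum_kp_kR(z_k)-\sum_k\|g_k\|\ \ge\ \Psi(b)-\epsilon-G(b).
\end{equation}

\emph{The term $G$ is small near a minimizer.} Put $\lambda=\epsilon^2/(32K^2\kappa)$ and $b_k'=(1-\lambda)b_k-\lambda g_k/\|g_k\|$, with $0/0=0$. The vector $b'$ is feasible, and each score changes by at most $2\lambda$. We have
\[
\Psi(b')=\Psi(b)-\lambda G(b)+\E\Big[\max_k\ell_k^{b'}-\ell^{b'}_{\sigma_b}\Big].
\]
The last integrand lies in $[0,4\lambda]$. It vanishes unless, under $b$, a second score is within $4\lambda$ of the highest one. Given $Y$, the scores are affine in $\hat T$, with slopes at least $\epsilon/K$ apart. So such a near tie places $\hat T$ within $4\lambda K/\epsilon$ of one of the at most $K-1$ kinks of their upper envelope. This has probability at most $8\lambda K^2\kappa/\epsilon$. The last expectation is thus at most $32\lambda^2K^2\kappa/\epsilon=\lambda\epsilon$. Since $\Psi(b')\ge\Psi^*$,
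\begin{equation}\label{eq:a3}
G(b)\le\frac{\Psi(b)-\Psi^*}{\lambda}+\epsilon .
\end{equation}

Algorithm 1 is projected stochastic subgradient descent on $\Psi$. The sampled subgradients have norm at most $1$, and the starting point is within $\sqrt K$ of a minimizer. The standard bound for the averaged iterate \citep{NJLS} gives
\[
\E\Psi(\bar b)-\Psi^*\le\frac K{2\eta N}+\frac\eta2=\sqrt{K/N}\le\epsilon\lambda .
\]
By \eqref{eq:a3}, $\E G(\bar b)\le2\epsilon$. Combining this with \eqref{eq:a1} and \eqref{eq:a2} gives the claim. \hfill$\square$

\medskip
\noindent\emph{Proof of Proposition~\ref{prop:hard}.}
For every $\epsilon'>0$, it is NP-hard to approximate the independence number $\alpha$ of an $N$-vertex graph within a factor $N^{1-\epsilon'}$ \citep{Zuck}. Given a graph, write $i\sim j$ for adjacency. Put $r=\frac12$, $\delta=1/(100N^2)$ and $\beta=(N+1)/\delta$. For each vertex $i$, create locations $i$ and $i'$ with
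\[
m_i=1,\qquad \beta_i=\beta,\qquad m_{i'}=\delta,\qquad \beta_{i'}=1,\qquad c_{ii'}=c_{i'i}=\tfrac14 .
\]
All other moves cost $2$. Thus $n=2N$. Draw a uniform vertex $\omega$ and an independent $\zeta$ uniform on $[-\delta,\delta]^n$, and set
\[
S_i=\beta+N\big(1_{\{\omega=i\}}-1_{\{\omega\sim i\}}\big)+\zeta_i,\qquad S_{i'}=\tfrac12+\delta+\zeta_{i'} .
\]

Write the posterior means as $\beta+z_i$ and $\frac12+\delta+z_{i'}$, so that $|z_i|\le N+\delta$ and $|z_{i'}|\le\delta$. Let the net flow from $i'$ to $i$ be
\[
f=\frac{(z_i-z_{i'}-1)_+-(z_{i'}-z_i)_+}{\beta+1},\qquad\text{so that}\quad|f|<\delta .
\]
The prices are $p_{i'}=\frac12+z_{i'}+f$ and $p_i=z_i-\beta f$. The latter is the point of $[p_{i'}-\frac12,\,p_{i'}+\frac12]$ closest to $z_i$. All prices lie in $[-2\delta,1+2\delta]$, so no other move is profitable and these flows form an equilibrium.

Let $[\,\cdot\,]$ denote truncation to $[0,1]$. The payments $p_i(1+f)+p_{i'}(\delta-f)$ differ from $[z_i]$ by at most $5\delta$. If $\mu$ is the posterior distribution of $\omega$, it follows that $2R$ is within $6N\delta\le1/(2N)$ of
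\[
\Theta(\mu)=\sum_i\Big[N\Big(\mu_i-\sum_{j\sim i}\mu_j\Big)\Big].
\]
Two adjacent vertices cannot both give a positive term, so $0\le\Theta\le\alpha$. Announcing whether $\omega$ lies in a fixed maximum independent set gives $\Theta=\alpha$ with probability $\alpha/N$. Therefore
\[
\frac{\alpha^2}{4N}\le\OPT\le\alpha .
\]
Suppose that a number $v$ satisfies $v\le\OPT\le n^{1-\epsilon}v$, and put $a=\max\{1,v\}$. Then $a\le\alpha$ and $\alpha^2\le4N(2N)^{1-\epsilon}a^2$. So $a$ approximates $\alpha$ within a factor $3N^{1-\epsilon/2}$, which is NP-hard. \hfill$\square$

\end{document}
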